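\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\def\pd{\partial}
\def\ddb{i\partial\bar\partial}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\eps{\epsilon}
\def\ess{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}

\title{The Essential Spectrum of Weil--Petersson and Hodge Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the essential spectrum of the scalar Laplacian for the
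Weil--Petersson metric on every moduli space of polarized Calabi--Yau
manifolds, and for the Hodge metric of every integral variation of Hodge
structure with generically immersive period map. It is either empty or a
half-line, whose endpoint is a positive rational number read off from the
Baily--Borel compactification. In particular, these Laplacians always have a
spectral gap, and their spectrum is discrete exactly when no boundary point
lies at infinite distance.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth connected quasi-projective variety of dimension $n\geq1$,
and let $\mathcal V\to X$ be a polarized variation of real Hodge structure whose
smallest non-zero Hodge bundle is a line bundle $L$. By~\cite{G}, the curvature
\begin{equation}\label{eq:omega}
   \omega=-\ddb\log h=i\sum_{a,b}G_{a\bar b}\,dz_a\wedge d\bar z_b
\end{equation}
of the Hodge metric $h$ of $L$ is semipositive. We assume that it is positive at
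some point. After removing a proper subvariety from $X$, we obtain a K\"ahler
metric $ds^2=2\sum G_{a\bar b}\,dz_a\,d\bar z_b$ of finite volume.

There are two main examples. If $\mathcal V$ is the primitive middle cohomology
of a family of polarized Calabi--Yau manifolds, then \eqref{eq:omega} is the
Weil--Petersson metric~\cite{T}. If $\mathcal H$ is any polarized variation with
generically immersive period map and
$\mathcal V=\bigotimes_p\bigwedge^{\operatorname{rk}F^p}\mathcal H$, then $L$ is
the Griffiths bundle of $\mathcal H$ and \eqref{eq:omega} is the Hodge metric
of~\cite{Lu}, up to a constant factor.

Let $-\Delta$ be the self-adjoint operator attached to the form
$\int_X|\nabla f|^2$ on the Sobolev space $H^1(X)$. It coincides with the
Friedrichs extension, and it does not change when $X$ is replaced by a Zariski
open subset (Lemma~\ref{lem:cutoff}). The problem considered in this paper is
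to find its essential spectrum $\ess$.

When $X$ is an arithmetic quotient of a Hermitian symmetric domain, the answer
is contained in the theory of Eisenstein series~\cite{La}. For the
Weil--Petersson metric on the moduli space of Riemann surfaces, Ji, Mazzeo,
M\"uller and Vasy~\cite{JMMV} proved that the spectrum is discrete, and the same
holds for the Fubini--Study metric of a singular projective variety~\cite{LT}.
The Laplacians of the moduli spaces of string theory have recently been studied
in~\cite{AEL,AEFRS}. The first of these papers describes bound states and
continuous spectrum in cases where the metric is known explicitly. For a
general Calabi--Yau moduli space of dimension $n>1$ it has not been known, as
far as we are aware, whether $0$ is isolated in the spectrum.

The difficulty is that \eqref{eq:omega} has no single model at infinity. It is
usually incomplete, and near one boundary point different tangent directions
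can shrink at different polynomial or exponential rates. In particular, it is
in general much smaller than the metrics of Poincar\'e type, for which a
spectral gap is known~\cite{Au}.

To state the answer, let $\bar X$ be a smooth projective compactification of
$X$ with simple normal crossing boundary $D$. We assume that the local
monodromy is unipotent (see Remark~\ref{rem:group} for the quasi-unipotent
case), and we also write $L$ for the canonical extension to $\bar X$. For
$p\in\bar X$, let $N$ be the sum of the monodromy logarithms of the components
of $D$ through $p$, and put
\begin{equation}\label{eq:d}
   d(p)=\max\{k\geq0\mid N^kL_p\neq0\}.
\end{equation}
By Wang~\cite{W} for $n=1$ and Monnee~\cite{Mo} in general, $p$ is at infinite
distance if and only if $d(p)>0$. For Calabi--Yau threefolds, the values
$d=0,1,2,3$ are the degenerations of types I, II, III and IV.

\begin{thm}\label{thm:bfmt}
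\textup{(Bakker, Filipazzi, Mauri, Tsimerman
\cite[Corollaries 1.3 and 1.8]{BFMT})}
The line bundle $L$ is semiample on $\bar X$ if it is the Griffiths bundle of an
integral variation, or the Hodge bundle of a family of polarized Calabi--Yau
manifolds.
\end{thm}

By \cite[(5.23)]{CKS} and~\cite{Ko}, we have $\int_X\omega^n=(2\pi)^nL^n$, so the
nef bundle $L$ is big. If $L$ is semiample, it therefore defines a birational
morphism $\pi:\bar X\to Y$ onto a normal projective variety, which we call the
Baily--Borel compactification. Let
$$
   Y_k=\pi\bigl(\{p\in\bar X\mid d(p)\geq k\}\bigr),\qquad k\geq1.
$$
These are proper closed subvarieties of $Y$.

\begin{thm}\label{thm:main}
Suppose that $L$ is semiample. If $Y_1$ is empty, then $-\Delta$ has discrete
spectrum. Otherwise
\begin{equation}\label{eq:Lambda}
   \ess=[\Lambda,\infty),\qquad
   \Lambda=\min_{Y_k\neq\emptyset}\frac{(\codim Y_k)^2}{2k}.
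\end{equation}
\end{thm}

One half of this result does not need semiampleness. On each stratum $S$ of $D$
the function \eqref{eq:d} has a constant value $d_S$, and $h$ induces a limit
metric on $L|_S$. Let $b_S$ be the maximal rank of its curvature
(Definition~\ref{dfn:limit}).

\begin{thm}\label{thm:lower}
For every variation $\mathcal V$ as above,
$$
   \inf\ess\geq\Lambda_0:=\min_{d_S>0}\frac{(n-b_S)^2}{2d_S},
$$
where $\Lambda_0=\infty$ if $d$ vanishes identically. In particular, $0$ is a
simple isolated eigenvalue of $-\Delta$.
\end{thm}

In section 2 we collect the estimates for $h$ and $\omega^n$ that we need. In
section 3 we prove Theorem~\ref{thm:lower} by a Hardy inequality. The main point
is that dilating the largest logarithmic coordinates contracts $\omega^n$ at a
definite rate, except where the metric is very degenerate, and that a second
Hardy inequality, which comes from the bigness of $L$, is strong at exactly
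those points. In section 4 we construct functions which show that the constant
is attained, using pluripotential theory in place of pointwise lower bounds for
the metric. In section 5 we modulate these functions to obtain the whole
half-line.

\begin{rem}
Section 2 rests on the norm estimates of Cattani, Kaplan and Schmid and of
Kashiwara, that is, on the relative compactness of the rescaled period
map~\cite{CKS,CK2,Ka}. The error terms are handled by Deligne's method of setting
the boundary coordinates to zero one at a time \cite[\S1]{CKS}, in the rescaled
form used by Hayama and Pearlstein \cite[\S3]{HP}. The growth of $h$ and the
limit metrics on the strata are known in substance (see \cite{GGLR,Mo}), and we
include proofs because we need uniform statements. The link between volume
decay and essential spectrum on complete manifolds is due to Brooks~\cite{Br},
and the use of K\"ahler potentials to produce $L^2$ estimates goes back to
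Donnelly and Fefferman~\cite{DF}.
\end{rem}

\section*{Applications}

\subsection*{Calabi--Yau Moduli}
Let $\mathcal M$ be a component, of dimension $n\geq1$, of the moduli space of
polarized Calabi--Yau manifolds of dimension $m$. It is
quasi-projective~\cite{V}, and a level structure presents it as a finite
quotient of a variety $X$ as above. Since $d\leq m$, Theorems \ref{thm:bfmt}
and~\ref{thm:main} and Remark~\ref{rem:group} give:

\begin{cor}
The Weil--Petersson Laplacian of $\mathcal M$ has discrete spectrum if and only
if no boundary point is at infinite distance. Otherwise its essential spectrum
is given by \eqref{eq:Lambda}, and $1/(2m)\leq\Lambda\leq n^2/2$. In both cases
there is a constant $C$ such that
$$
   \int_{\mathcal M}|f|^2\leq C\int_{\mathcal M}|\nabla f|^2
$$
for all $f\in H^1(\mathcal M)$ of mean zero.
\end{cor}

For instance, $\Lambda=1/6$ for the mirror quintic family.

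\subsection*{Period Images}
In the same way, \eqref{eq:Lambda} holds for the Hodge metric of any polarized
integral variation with generically immersive period map, whether its monodromy
is arithmetic or thin. In the locally symmetric case we recover the classical
values. For $\mathcal A_g$ with $h=\det\operatorname{Im}\tau$, we have
$\codim Y_k=k(2g-k+1)/2$, so $\Lambda=g^2/2$. This is the bottom of the spectrum
of the Klingen Eisenstein series in our normalization. For polarized K3 surfaces
with the Weil--Petersson metric, $\Lambda=\min(18^2/2,\,19^2/4)=361/4$.

\begin{exm}
Equality in Theorem~\ref{thm:lower} can fail if $L$ is not semiample. Let $X$ be
a Hilbert modular surface, with tautological real variations $\mathcal H_1$ and
$\mathcal H_2$, and let
$\mathcal V=\mathcal H_1\otimes\operatorname{Sym}^2\mathcal H_2$. Then $d_S=3$
and $b_S=0$ on every boundary stratum, so $\Lambda_0=2/3$. On the other hand
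$\Delta=2\Delta_1+\Delta_2$, where the $\Delta_j$ are the partial hyperbolic
Laplacians, and the essential spectrum begins at $3/4$.
\end{exm}

\section*{Notations and conventions}
\begin{itemize}
\item Integrals of functions are taken with respect to $\omega^n/n!$. We write
$\tr\eta$ for the trace of a $(1,1)$-form with respect to $\omega$. For real $f$,
$$
   \Delta f=2\tr(\ddb f),\qquad |\nabla f|^2=2\tr(i\pd f\wedge\bar\pd f).
$$
\item A stratum is a connected component of the set of points which lie on a
given collection of components of $D$ and on no others. We count $X$ as a
stratum, with $d_X=0$.
\item Monodromy weight filtrations are centered at $0$.
\item $C$ denotes a positive constant which may change from line to line, and
$a\asymp b$ means $C^{-1}b\leq a\leq Cb$.
\end{itemize}

\section{Metrics}

\subsection{Local Coordinates}
A chart centered at $p\in D$ is a small polydisk with coordinates
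$(s,w)\in\CC^r\times\CC^{n-r}$ in which $D=\{s_1\cdots s_r=0\}$. Write
$s_j=e^{2\pi iz_j}$, $z_j=x_j+iy_j$ and $N(z)=\sum z_jN_j$, where the $N_j$ are
the monodromy logarithms.

Let $\mathcal U$ be $\mathcal V$ or an iterated exterior power of $\mathcal V$,
with reference fiber $U$. By the nilpotent orbit theorem~\cite{S}, its lifted
period map is $e^{N(z)}\Psi(s,w)$, with $\Psi$ holomorphic on the polydisk. Let
$T(s,w)\subset U$ be the smallest non-zero step of $\Psi(s,w)$. Let $\beta$ be
the flat Hermitian form given by the polarization, with the sign which makes it
positive on the smallest Hodge bundle. It is bounded by the Hodge norm
$\|\cdot\|$, and
\begin{equation}\label{eq:flat}
   \|e^{N(z)}a\|^2=\beta(e^{2iN(y)}a,a)\qquad\text{for }a\in T(s,w).
\end{equation}

For non-empty $J\subset\{1,\dots,r\}$, let $\mathcal C_J$ be the cone of positive
combinations of the $N_j$, $j\in J$. All elements of $\mathcal C_J$ have the same
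weight filtration $W^J$~\cite{CK1}, and hence $N_jW^J_l\subset W^J_{l-2}$ for
$j\in J$. We write $s_J=0$ if $s_j=0$ for all $j\in J$. At such a point the
elements of $\mathcal C_J$ are $(-1,-1)$-morphisms of the limit mixed Hodge
structure. The limit Hodge filtration differs from $\Psi(s,w)$ by the
exponential of a complex combination of $N_1,\dots,N_r$. This factor commutes
with $\mathcal C_J$ and preserves $W^J$, so we may ignore it.

\begin{lem}\label{lem:top}
Let $N\in\mathcal C_J$.
\begin{itemize}
\item[(a)] If $s_J=0$ and $l\geq-1$, then $T\cap W^J_l=T\cap\ker N^{l+1}$.
\item[(b)] Suppose that $\dim T=1$. The least integer $d_J$ with
$T\subset W^J_{d_J}$ is constant on $\{s_J=0\}$ and increases weakly with $J$.
Moreover, $T(0,w)\not\subset\sum_JW^J_{d_J-1}$.
\end{itemize}
\end{lem}
\begin{proof}
Inspection of Jordan blocks gives
\begin{equation}\label{eq:jordan}
   \ker N^{l+1}\subset W^J_l\subset\ker N^{l+1}+\im N.
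\end{equation}
Kernels and images of powers of $N$ are mixed Hodge substructures. By
strictness, intersection with $T$ commutes with sums of substructures, and
$T\cap\im N=0$. This proves (a).

By strictness again, the ranks of the maps $N^a:\Gr_\Psi^q\to\Gr_\Psi^{q-a}$ add
up to the rank of $N^a$. Each of these ranks is lower semicontinuous on
$\{s_J=0\}$, so each is constant. Also, $N^aT=0$ if and only if the graded map
vanishes on $T$. Hence $d_J$ is constant by (a). It increases with $J$ because
the identity $N^{a}T=0$ passes from a cone to its faces. Finally, by
\eqref{eq:jordan}, $\sum_JW^J_{d_J-1}$ is contained in a sum of substructures of
the limit at $(0,w)$, each of which meets $T(0,w)$ trivially.
\end{proof}

For $\mathcal U=\mathcal V$, the integer $d_J$ is the value of \eqref{eq:d} on
the stratum defined by $J$.

\subsection{Norm Estimates}
After reordering the coordinates, every point of the chart outside $D$ lies in
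the sector
\begin{equation}\label{eq:sector}
   y_1\geq y_2\geq\cdots\geq y_r\geq y_0,
\end{equation}
where the constant $y_0\geq1$ can be made large by shrinking the chart. In this
sector an index $j$ stands for the set $\{1,\dots,j\}$, as in $W^j$ and $d_j$. For
$\mathbf l\in\mathbb Z^r$ put
$$
   [y]^{\mathbf l}=\prod_{j=1}^r(y_j/y_{j+1})^{l_j},\qquad y_{r+1}=1.
$$

\begin{thm}\label{thm:norm}
\textup{(\cite[(5.21)]{CKS}, \cite[\S3.4]{Ka})}
There is a decomposition $U=\bigoplus_{\mathbf l}U_{\mathbf l}$ with
$W^j_k=\bigoplus_{l_j\leq k}U_{\mathbf l}$ such that, for fixed Hermitian norms on
the summands,
$$
   \|e^{N(z)}a\|^2\asymp|a|_y^2:=\sum_{\mathbf l}[y]^{\mathbf l}|a_{\mathbf l}|^2
$$
uniformly for $a\in U$, for $y$ in the sector \eqref{eq:sector}, and for small $w$.
\end{thm}

This is the metric form of the relative compactness theorem \cite[(4.7)]{CK2}.
Uniformity in $w$ follows from the distance decreasing property of period maps.
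On exterior powers we use the induced decompositions and norms.

\begin{lem}\label{lem:telescope}
Let $B(s,w)$ be a holomorphic $U$-valued function such that $B\in W^j_{k_j}$
whenever $s_1=\cdots=s_j=0$. If $y$ lies in \eqref{eq:sector} and
$|s_j|\leq e^{-2\pi y_j}$ for all $j$, then
$$
   |B(0,w)|_y^2\leq C[y]^{\mathbf k},\qquad
   |B(s,w)-B(0,w)|_y^2\leq C[y]^{\mathbf k}\sum_jy_j^Ce^{-4\pi y_j}.
$$
If $\dim T=1$ and $A$ is a holomorphic generator of $T$, then for such $s$ and $y$
\begin{equation}\label{eq:line}
   |A(s,w)|_y^2\asymp[y]^{\mathbf d},\qquad\mathbf d=(d_1,\dots,d_r).
\end{equation}
\end{lem}
\begin{proof}
The first bound is clear. For the second, let
$B_j=B(0,\dots,0,s_{j+1},\dots,s_r,w)$. The difference $B_{j-1}-B_j$ is
$O(|s_j|)$ and lies in $W^i_{k_i}$ for every $i<j$. For $i\geq j$ we have
$1\leq y_i/y_{i+1}\leq y_j$. Thus
$|B_{j-1}-B_j|_y^2\leq C[y]^{\mathbf k}y_j^C|s_j|^2$, and we sum over $j$.

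By Lemma~\ref{lem:top}(b), this applies to $A$ with $\mathbf k=\mathbf d$, and
the component of $A(0,w)$ in $U_{\mathbf d}$ is non-zero. This gives
\eqref{eq:line} when $y_0$ is large.
\end{proof}

From now on $A$ is a generator of $T$ for $\mathcal U=\mathcal V$, so that
$\Omega=e^{N(z)}A$ is a frame of $L$ on the chart. We write $h=\|\Omega\|^2$. Then
\begin{equation}\label{eq:h}
   h\asymp[y]^{\mathbf d}\geq1 .
\end{equation}

\subsection{Limit Metrics}
For non-empty $J$ define the vector field
$$
   R_J=\sum_{j\in J}y_j\frac{\pd}{\pd y_j}.
$$

\begin{lem}\label{lem:limit}
In a chart centered at $p$, let $d=d(p)$ and $R=R_{\{1,\dots,r\}}$. There are a
homogeneous polynomial $\wp$ of degree $d$ with $\wp(1,\dots,1)=1$ and a smooth
positive function $g$ such that
\begin{equation}\label{eq:factor}
   h=\wp(y)g(w)(1+o(1))\qquad\text{as }\min_jy_j\to\infty,
\end{equation}
uniformly for small $w$. As a point of $X$ tends to $p$,
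$$
   R\log h\to d,\qquad |R|^2\to d/2,\qquad
   \pd_{w_a}\pd_{\bar w_b}\log h\to(\pd_{w_a}\pd_{\bar w_b}\log g)(0).
$$
\end{lem}
\begin{proof}
Work in the sector \eqref{eq:sector} and put $A_0=A(0,w)$. By
Lemma~\ref{lem:telescope},
$h=\beta(e^{2iN(y)}A_0,A_0)+o([y]^{\mathbf d})$. The function
$\beta(e^{2i\tau N(y)}A_0,A_0)$ is a polynomial in $\tau$ of degree at most $d$,
and it is bounded by $C\tau^d[y]^{\mathbf d}$ for $\tau\geq y_0/y_r$. Its
coefficients of degree less than $d$ are therefore $O([y]^{\mathbf d}/y_r)$. Hence
$$
   h=\frac1{d!}\beta\bigl((2iN(y))^dA_0,A_0\bigr)(1+o(1)).
$$
The leading term depends only on the class of $A_0$ in $\Gr_d$, where the graded
pieces are those of $W^r$. Let $N=\sum N_j$. Both $N^d$ and $N(y)^d$ are
isomorphisms $\Gr_d\to\Gr_{-d}$. The endomorphism $(N^d)^{-1}N(y)^d$ of $\Gr_d$
does not depend on $w$, and it is a morphism of Hodge structures for each $w$. It
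multiplies the class of $A_0$ by one of its eigenvalues, which by continuity is
independent of $w$. Call this eigenvalue $\wp(y)$, and put
\begin{equation}\label{eq:g}
   g(w)=\frac1{d!}\beta\bigl((2iN)^dA_0,A_0\bigr).
\end{equation}
This proves \eqref{eq:factor}, and $g>0$ by \eqref{eq:h}.

Now take a sequence of points tending to $p$, with $z=x+iy$. For $\zeta,\zeta'$
near $i$, the functions
$$
   \wp(y)^{-1}\beta\bigl(\Omega(x+\zeta y,w),\Omega(x+\zeta'y,w')\bigr)
$$
are uniformly bounded and holomorphic in $(\zeta,w,\bar\zeta',\bar w')$. On the
diagonal they converge to $(\operatorname{Im}\zeta)^dg(w)$. By Montel's theorem
all derivatives converge. The three limits follow, since $R$ is the image of
$\pd/\pd\operatorname{Im}\zeta$ at $\zeta=i$ and
$|R|^2=-2\pd_\zeta\pd_{\bar\zeta}\log h$.
\end{proof}

By \eqref{eq:factor}, $g$ is the limit of $\tau^{-d}h$ along any approach to the
stratum with $y_j=\tau+O(1)$ for all $j$. This description does not depend on the
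coordinates.

\begin{dfn}\label{dfn:limit}
The limit metric $h_S$ on $L|_S$ is given by $g$ in each chart centered on the
stratum $S$. We write $\omega_S=-\ddb\log h_S$, let $b_S$ be the maximal rank of
$\omega_S$, and put $c_S=n-b_S$. For $S=X$ we take $h_S=h$.
\end{dfn}

The form $\omega_S$ is semipositive by Lemma~\ref{lem:limit}, and $c_S\geq1$ if
$S\subset D$. In a chart we also write $b_J$ and $c_J$. By~\cite{S}, the primitive
part of $\Gr_d$ is a polarized variation along $S$, and \eqref{eq:g} is a
constant multiple of the Hodge metric of its smallest Hodge bundle. By the
curvature formula of~\cite{G}, the rank of $\omega_S$ at each point is therefore
the rank of the map
\begin{equation}\label{eq:rank}
   w\mapsto[A(0,w)]\in\PP(\Gr_d).
\end{equation}

\begin{lem}\label{lem:closure}
Let $p\in\bar S$, and let $S'$ be the stratum of $p$. In a frame of $L$ near $p$,
the function $h_S$ is bounded below by a positive constant. If $d(p)>d_S$, it
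tends to $\infty$ at $p$. If $d(p)=d_S$, it is bounded near $p$, and its boundary
values on $S'$ near $p$ are a constant multiple of $h_{S'}$.
\end{lem}
\begin{proof}
In a chart centered at $p$, suppose that $S$ is defined by $\{1,\dots,j\}$. Put
$y_1=\cdots=y_j=\tau$ and let $\tau\to\infty$. Then \eqref{eq:h} gives
$h_S\asymp\prod_{i>j}(y_i/y_{i+1})^{d_i-d_S}$ in each sector. If $d(p)=d_S$, then
\eqref{eq:factor} gives $h_S=\wp(1,\dots,1,0,\dots,0)g(w)(1+o(1))$.
\end{proof}

\subsection{Volume Form}
From now on $G$ is the matrix of \eqref{eq:omega} in the coordinates $(z,w)$.
The derivatives of $\Omega$ in these coordinates are $e^{N(z)}A_a$, where
$A_j=N_jA+2\pi is_j\pd_{s_j}A$ for $j\leq r$ and the remaining $A_a$ are the
$w$-derivatives of $A$. Put
$$
   B=A\wedge A_1\wedge\cdots\wedge A_n,\qquad \Xi=\|e^{N(z)}B\|^2.
$$
By horizontality, $B$ takes values in the space $T$ attached to
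$\mathcal U=\bigwedge^{n+1}\mathcal V$. By~\cite{G}, $hG$ is the Gram matrix of
the components of the $e^{N(z)}A_a$ orthogonal to $\Omega$. Hence
\begin{equation}\label{eq:det}
   \det G=\Xi/h^{n+1}.
\end{equation}

\begin{lem}\label{lem:volume}
If $s_J=0$, then $B\in W^J_{k_J}$, where $k_J=(n+1)d_J-|J|-c_J$. Consequently, in
the sector \eqref{eq:sector},
\begin{equation}\label{eq:volume}
   \det G\leq\frac{C\,[y]^{-\mathbf c}}{y_1\cdots y_r},\qquad
   \mathbf c=(c_1,\dots,c_r).
\end{equation}
\end{lem}
\begin{proof}
By continuity we may assume that $s_i\neq0$ for $i\notin J$. For $j\in J$ we have
$A_j=N_jA\in W^J_{d_J-2}$. The other $n+1-|J|$ factors of $B$ lie in $W^J_{d_J}$,
and by \eqref{eq:rank} their images in $\Gr_{d_J}$ span a space of dimension at
most $b_J+1$. Thus $B$ has weight at most
$$
   (n+1)d_J-2|J|-(n-|J|-b_J)=k_J.
$$
Lemma~\ref{lem:telescope} now gives $\Xi\leq C[y]^{\mathbf k}$. Combine this with
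\eqref{eq:h}, \eqref{eq:det} and the identity
$\prod_j(y_j/y_{j+1})^j=y_1\cdots y_r$.
\end{proof}

Fix a smooth metric $h_0$ on $L\to\bar X$ and let $u=\log(h/h_0)$. By
\eqref{eq:h}, $u$ is bounded below, and it is $O(\log\max_jy_j)$ near $D$.

\begin{lem}\label{lem:cutoff}
There are $\chi_\nu\in C_c^\infty(X)$ with $0\leq\chi_\nu\leq1$, which eventually
equal $1$ on any compact set, such that
$\int(1+u^2)|\nabla\chi_\nu|^2\to0$. Hence $C_c^\infty(X)$ is dense in $H^1(X)$.
The same holds for every dense Zariski open subset of $X$.
\end{lem}
\begin{proof}
Let $\omega_P$ be a metric of Poincar\'e type on $X$. The Schwarz lemma for period
maps gives $\omega\leq C\omega_P$. Let $\chi_\nu$ be a fixed cutoff function of
$\log\log|s_D|^{-2}-\nu$, where $s_D$ is a section of small norm defining $D$.
Then $i\pd\chi_\nu\wedge\bar\pd\chi_\nu\leq C\omega_P$, so
$|\nabla\chi_\nu|^2\omega^n\leq C\omega_P^n$. Since $(1+u^2)\omega_P^n$ is
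integrable, the first assertion follows by dominated convergence. Bounded
functions are dense in $H^1(X)$, and $\chi_\nu f\to f$ in $H^1(X)$ for bounded
$f$. For an open subset, apply this to a normal crossing compactification of it
which dominates $\bar X$.
\end{proof}

\section{Hardy estimate}
In this section we prove Theorem~\ref{thm:lower}. For a smooth real vector field
$Z$ put
$$
   q(Z)=-\dv Z-|Z|^2.
$$
Expanding $\int|\nabla f-fZ|^2\geq0$ gives
\begin{equation}\label{eq:hardy}
   \int|\nabla f|^2\geq\int q(Z)|f|^2,\qquad f\in C_c^\infty(X).
\end{equation}
We shall construct $Z$ such that $q(Z)$ is at least nearly $\Lambda_0$ near $D$.
Note that $q$ is concave in $Z$.

\subsection{Dilations}
In a chart, put $y_*=\max_jy_j$. For non-empty $J$ and $0<\eps<1/2$, consider the
region
\begin{equation}\label{eq:region}
   y_i\leq\eps y_j\quad(i\notin J,\ j\in J),\qquad
   y_j\geq\eps^{2r+1}y_*\quad(j\in J).
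\end{equation}
We call a quantity \emph{negligible} if, for fixed $\eps$, it tends to zero faster
than every power of $y_*$ as $y_*\to\infty$ in this region.

\begin{lem}\label{lem:dilation}
In the region \eqref{eq:region}, up to negligible terms,
$$
   R_J\log h=d_J+O(\eps),\qquad |R_J|^2=d_J/2+O(\eps),\qquad
   R_J\Xi\leq(k_J+C\sqrt\eps)\,\Xi,
$$
with constants independent of $\eps$.
\end{lem}
\begin{proof}
We may assume that $y$ lies in \eqref{eq:sector}, so that $J=\{1,\dots,j\}$. Let
$$
   y(\tau)=(\tau y_1,\dots,\tau y_j,y_{j+1},\dots,y_r),\qquad
   s'=(0,\dots,0,s_{j+1},\dots,s_r).
$$
If $y_*$ is large, then $y(\tau)$ lies in \eqref{eq:sector} for all
$\tau\geq\eps$. Let $\mathcal U$ be $\mathcal V$ or $\bigwedge^{n+1}\mathcal V$,
and on $T'=T(s',w)$ put
$$
   \beta_\tau(a,b)=\beta(e^{2iN(y(\tau))}a,b).
$$
Choose a basis $(e_a)$ of $T'$ adapted to the filtration $W^J$, with weights
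$l_a$, such that the vectors $\eps^{-l_a/2}e_a$ are orthonormal for
$|\cdot|_{y(\eps)}$. Then
\begin{equation}\label{eq:basis}
   |e_a|_{y(\tau)}^2\leq\tau^{l_a}\qquad\text{for }\tau\geq\eps.
\end{equation}
The wedge product $e$ of the $e_a$ has weight $\sum l_a$, and it spans the
smallest step of the Hodge filtration of $\bigwedge^{\dim T'}\mathcal U$ at
$(s',w)$. Applying \eqref{eq:line} to this variation, at $y(\eps)$ and at $y$, we
find
$$
   |e|_y^2\asymp\eps^{-\sum l_a}|e|^2_{y(\eps)}=1.
$$
Vectors of length at most $1$ whose Gram determinant is bounded below are
uniformly independent. Hence
\begin{equation}\label{eq:riesz}
   \Bigl|\sum\lambda_ae_a\Bigr|_y^2\asymp\sum|\lambda_a|^2.
\end{equation}

By Lemma~\ref{lem:top}(a), $\beta_\tau(e_a,e_b)$ is a polynomial in $\tau$ of
degree at most $\min(l_a,l_b)$. By Theorem~\ref{thm:norm} and \eqref{eq:basis},
it is $O(\eps^{(l_a+l_b)/2})$ on $[\eps,2\eps]$. Its coefficient of $\tau^l$ is
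therefore
\begin{equation}\label{eq:coefficient}
   O\bigl(\eps^{(l_a+l_b)/2-l}\bigr),
\end{equation}
which is $O(\sqrt\eps)$ unless $l=l_a=l_b$. Moreover, if $a\in T'\cap W^J_l$, then
the coefficient of $\tau^l$ in $\beta_\tau(a,a)$ is non-negative. Indeed, $a$
extends to a holomorphic section of $T$, so by \eqref{eq:flat} the polynomial
$\beta_\tau(a,a)$ differs from the square of a Hodge norm by $o(1)$ as
$\tau\to\infty$.

Now let $B'=B(s',w)$, which lies in $T'\cap W^J_{k_J}$ by
Lemma~\ref{lem:volume}. Expand it in the basis $(e_a)$ and use \eqref{eq:riesz}
and \eqref{eq:coefficient}. We find that $\beta_\tau(B',B')$ has degree at most
$k_J$, and that all of its coefficients are at least $-C\sqrt\eps\,|B'|_y^2$.
Therefore
$$
   \frac{d}{d\tau}\beta_\tau(B',B')\Big|_{\tau=1}
   \leq k_J\,\beta_1(B',B')+C\sqrt\eps\,|B'|_y^2.
$$
The coordinates $s_1,\dots,s_j$ are negligible. So, up to negligible terms, the
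left side is $R_J\Xi$, while $\beta_1(B',B')=\Xi$ and $|B'|_y^2\leq C\Xi$. This
proves the third estimate.

For $\mathcal U=\mathcal V$ and $A'=A(s',w)$, \eqref{eq:coefficient} shows that
all coefficients of $\beta_\tau(A',A')$ other than that of $\tau^{d_J}$ are
$O(\eps h)$. Up to negligible terms, $\beta_1(A',A')=h$, and $R_J\log h$ and
$-2|R_J|^2$ are the first and second derivatives of $\log\beta_\tau(A',A')$ at
$\tau=1$. The first two estimates follow.
\end{proof}

By \eqref{eq:det},
\begin{equation}\label{eq:div}
   \dv R_J=|J|+R_J\log\Xi-(n+1)R_J\log h.
\end{equation}
Lemma~\ref{lem:dilation} controls this expression only where $\Xi$ is not itself
negligible. We measure the degeneracy of the metric by $\Theta$, the trace of
the matrix $G^{-1}$.

\begin{lem}\label{lem:div}
In the region \eqref{eq:region}, the following hold as $y_*\to\infty$.
\begin{itemize}
\item[(a)] For any fixed $M$, we have $\dv R_J\leq-c_J+C\sqrt\eps+o(1)$ at the
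points where $\Theta\leq y_*^M$.
\item[(b)] There is a constant $M_0$ such that
$|\dv R_J|\leq r+Cy_*^{M_0}\sqrt\Theta$ at all points.
\end{itemize}
\end{lem}
\begin{proof}
If $\Theta\leq y_*^M$, then $\Xi=h^{n+1}\det G\geq C^{-1}y_*^{-Mn}$. So (a)
follows from \eqref{eq:div}, Lemma~\ref{lem:dilation} and the definition of $k_J$.

For (b), follow the flow of $R_J$ for time $|t|\leq1$. By \eqref{eq:flat} and
\eqref{eq:h}, the matrix $G$ and its first two $t$-derivatives have norm at most
$K=Cy_*^{2M_0}$, for some $M_0$. Let $\xi$ be a unit eigenvector of $G$ at $t=0$,
with eigenvalue $\lambda$, and let $\phi(t)=\xi^*G\xi\geq0$. Taylor's formula at
$t=\pm\sqrt{\lambda/K}$ gives $|\phi'(0)|\leq2\sqrt{K\lambda}$ (Glaeser's
inequality). Finally, $R_J\log\det G$ is the sum of $\phi'(0)/\lambda$ over an
orthonormal eigenbasis.
\end{proof}

\subsection{Degenerate Directions}
We first note that we may replace $(\bar X,D)$ by a birational normal crossing
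model $\mu:(\bar X',D')\to(\bar X,D)$ with $D'\supset\mu^{-1}(D)$. The operator
is unchanged by Lemma~\ref{lem:cutoff}, and the canonical extension on $\bar X'$
is $\mu^*L$. A stratum $S'$ of the new model maps into a stratum $S$. The
coordinates $y_j$ at $S$ are non-zero, non-negative combinations of those at
$S'$, up to bounded terms. So \eqref{eq:factor} gives $d_{S'}=d_S$ and
$\omega_{S'}=\mu^*\omega_S$, and $\Lambda_0$ does not decrease.

Since $L$ is big, Kodaira's lemma allows us to assume that
\begin{equation}\label{eq:kodaira}
   \nu L\sim H+E
\end{equation}
for some $\nu>0$, where $E$ is effective with support $D$, and both $H$ and
$H-D_j$ are very ample for every component $D_j$ of $D$.

\begin{lem}\label{lem:big}
There is a smooth vector field $Z'$ on $X$ such that, in every chart,
$$
   q(Z')\geq C^{-1}\Theta/y_*^2-C/y_*.
$$
\end{lem}
\begin{proof}
Put $D_0=0$. For $j\geq0$, let $(\sigma_{ja})_a$ be a basis of the sections of
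$\nu L$ which vanish on $E+D_j$, and let
$$
   \rho_j=-\log\sum_a\|\sigma_{ja}\|^2,
$$
with the norm induced by $h$. After scaling the sections we have $\rho_j\geq1$,
and $\rho_j\asymp y_*$ in every chart by \eqref{eq:h}. On $X$ we have
$-\ddb\rho_j=\kappa_j-\nu\omega$, where $\kappa_j$ is the K\"ahler form on
$\bar X$ induced by the embedding $|H-D_j|$. Hence
$$
   q\bigl(\tfrac12\nabla\log\rho_j\bigr)
   =\frac{\tr\kappa_j-\nu n}{\rho_j}+\frac{|\nabla\rho_j|^2}{4\rho_j^2}.
$$
If $D_j=\{s_j=0\}$ in a chart, then $\rho_j-\rho_0-4\pi y_j$ is smooth across
$D$. Any function $\phi$ which is smooth across $D$ satisfies
$|\nabla\phi|^2\leq C\tr\kappa_0$. Therefore
$$
   \Theta\leq C\Bigl(\sum_j|\nabla y_j|^2+\sum_a|\nabla w_a|^2\Bigr)
   \leq C\Bigl(\tr\kappa_0+\sum_{j\geq0}|\nabla\rho_j|^2\Bigr).
$$
By concavity, the average $Z'$ of the fields $\frac12\nabla\log\rho_j$ has the
required property.
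\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $0<\lambda<\Lambda_0$. Cover $D$ by finitely many charts. For each chart and
each non-empty $J$, choose $a_J>0$ with
$$
   a_Jc_J-a_J^2d_J/2>\lambda.
$$
We can take $a_J=c_J/d_J$ if $d_J>0$, and $a_J$ large if $d_J=0$. Put
$$
   Z_J=(1-\eps)a_JR_J+\eps Z',
$$
so that $q(Z_J)\geq(1-\eps)q(a_JR_J)+\eps q(Z')$. Let $y_*\to\infty$ in the region
\eqref{eq:region}, and fix $M>2M_0+4$. Where $\Theta\leq y_*^M$,
Lemmas~\ref{lem:dilation}, \ref{lem:div}(a) and~\ref{lem:big} give
\begin{equation}\label{eq:qJ}
   q(Z_J)\geq\lambda-C\sqrt\eps-o(1).
\end{equation}
Where $\Theta\geq y_*^M$, Lemmas~\ref{lem:div}(b) and~\ref{lem:big} give
$$
   q(Z_J)\geq C^{-1}\eps\,\Theta/y_*^2-Cy_*^{M_0}\sqrt\Theta-C\to\infty.
$$
Thus \eqref{eq:qJ} holds in the whole region.

It remains to patch these fields. Let $\phi:\RR\to[0,1]$ be smooth, equal to $0$
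on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In a chart put
$t_j=\log y_j/|\log\eps|$ and
$$
   \theta_J=\prod_{j\in J,\ i\notin J}\phi(t_j-t_i)
            \prod_{i,j\in J}\phi(2r+2+t_j-t_i).
$$
This function is supported in \eqref{eq:region}. At every point some $\theta_J$
equals $1$: list the $t_j$ in decreasing order, and stop at the first gap of
length at least $2$, if there is one. So the functions
$\theta_J/\sum_I\theta_I$ form a partition of unity, and their derivatives along
$R_J$ are $O(1/|\log\eps|)$. Multiply them by a partition of unity near $D$ which
is smooth on $\bar X$ and subordinate to the charts. The derivatives of the
latter along $R_J$ are negligible in \eqref{eq:region}.

We obtain a partition of unity $(\chi_\iota)$ near $D$, indexed by the pairs
$\iota$ consisting of a chart and a set $J$. Let $Z=\sum\chi_\iota Z_\iota$. By
convexity of $|\cdot|^2$,
$$
   q(Z)\geq\sum\chi_\iota\,q(Z_\iota)-\sum Z_\iota\chi_\iota.
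$$
The field $Z'$ does not contribute to the last sum, because $\sum\chi_\iota=1$.
Hence
$$
   q(Z)\geq\lambda':=\lambda-C\sqrt\eps-C/|\log\eps|
$$
outside a compact set $K\subset X$. Extend $Z$ smoothly over $K$. By
\eqref{eq:hardy} and Lemma~\ref{lem:cutoff}, there is a constant $C_\eps$ with
$$
   \int|\nabla f|^2+C_\eps\int_K|f|^2\geq\lambda'\int|f|^2,\qquad f\in H^1(X).
$$
The restriction map $H^1(X)\to L^2(K)$ is compact, so $\inf\ess\geq\lambda'$. Now
let $\eps\to0$ and $\lambda\to\Lambda_0$. Finally, $X$ is connected and has finite
volume, so the kernel of $\Delta$ consists of the constants.\qed

\section{Sharp estimates}
From now on $L$ is semiample. Embed $Y$ in a projective space $\PP$ by a multiple
of $L$. Let $h_0$ be the resulting Fubini--Study metric on $L$, and write
$\omega_0$ for its curvature, both on $\PP$ and on $\bar X$. We omit $\pi^*$ from
the notation. With $u=\log(h/h_0)$ as before,
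$$
   \omega=\omega_0-\ddb u.
$$
The fibers of $\pi$ are connected, because $Y$ is normal.

\subsection{Descent}
For a stratum $S$ put $\gamma_S=-\log(h_S/h_0)$. By Lemma~\ref{lem:closure} it is
bounded above. It therefore extends to an $\omega_0$-plurisubharmonic function on
the manifold $\bar S$, which equals $-\infty$ exactly where $d>d_S$. By the
maximum principle, $\gamma_S$ is constant on each connected component of each
fiber of $\pi|_{\bar S}$.

\begin{lem}\label{lem:descent}
The function $d$ is constant on the fibers of $\pi$, and $b_S\leq\dim\pi(\bar S)$
for every stratum $S$.
\end{lem}
\begin{proof}
Let $\Gamma$ be an irreducible curve in a fiber, and let $S$ be the stratum of its
generic point. Then $\gamma_S$ is constant and finite on $\Gamma$, so $d=d_S$ on
all of $\Gamma$. Any two points of a fiber are joined by a chain of such curves.
For the second assertion, note that near a generic point of $S$ the function
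$\gamma_S$, and hence the form $\omega_S$, is pulled back from $\pi(\bar S)$.
\end{proof}

In particular,
\begin{equation}\label{eq:cS}
   c_S\geq\codim Y_{d_S}\qquad\text{if }d_S>0,
\end{equation}
so Theorem~\ref{thm:lower} gives $\ess\subset[\Lambda,\infty)$. It also settles
the case $Y_1=\emptyset$. We assume from now on that $Y_1\neq\emptyset$.

Fix $k$ for which the minimum in \eqref{eq:Lambda} is attained, and let $\Sigma$
be the union of the components of $Y_k$ of maximal dimension. Put
$$
   b=\dim\Sigma,\qquad c=n-b,\qquad\alpha_0=\frac{c}{2k},
$$
so that $\Lambda=2k\alpha_0^2$. By minimality, $Y_{k+1}$ contains no component of
$\Sigma$. By generic smoothness we can choose a hypersurface $P\subset\PP$,
containing no component of $\Sigma$, with the following properties:
\begin{itemize}
\item[(i)] $Y_{k+1}\subset P$ and $Y_k\subset\Sigma\cup P$;
\item[(ii)] $\Sigma^\circ=\Sigma\setminus P$ is smooth;
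\item[(iii)] if $S$ is a stratum which meets $\pi^{-1}(\Sigma^\circ)$, then
$\pi:\bar S\setminus\pi^{-1}(P)\to\Sigma^\circ$ is a submersion.
\end{itemize}
Here we use Lemma~\ref{lem:descent}, by which the strata in (iii) have $d_S=k$.

\begin{lem}\label{lem:gamma}
There is a smooth function $\gamma$ on $\Sigma^\circ$, bounded above, such that
$\omega_\Sigma=\omega_0+\ddb\gamma$ is semipositive and pulls back to $\omega_S$
on $S\cap\pi^{-1}(\Sigma^\circ)$, for every stratum $S$.
\end{lem}
\begin{proof}
Let $O\subset\Sigma^\circ$ be a small ball, and let $S$ be a stratum as in (iii).
Each component of $\bar S\cap\pi^{-1}(O)$ is a fiber bundle over $O$ with
connected fibers. Each of these fibers meets $S$, because (iii) also applies to
the smaller strata. On such a component, $\gamma_S$ is therefore the pullback of
a smooth $\omega_0$-plurisubharmonic function on $O$.

If two such components meet, for the same or for different strata, their
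intersection contains a third one. By Lemma~\ref{lem:closure}, the corresponding
functions on $O$ differ by constants. Since $\pi^{-1}(O)$ is connected, all the
functions obtained on $O$ differ by constants. Now choose one stratum $S$ over
each component of $\Sigma^\circ$, and define $\gamma$ by averaging the values of
$\gamma_S$ over the components of each fiber of $\pi|_{\bar S}$.
\end{proof}

\subsection{Weights}
Let $\ell=-\log|\sigma_P|^2$, where $\sigma_P$ is an equation of $P$, measured in
the Fubini--Study norm and scaled so that $\ell\geq1$.

\begin{lem}\label{lem:weight}
Let $0<\eps<1/2$. There is an $\omega_0$-plurisubharmonic function $\psi$ on
$\PP$, smooth outside $P$, such that $\eta=\omega_0+\ddb\psi$ satisfies:
\begin{itemize}
\item[(a)] $\eta\geq\frac\eps2\omega_0$, and $\psi\leq C-C^{-1}\sqrt\ell$ with $C$
depending on $\eps$;
\item[(b)] $\tr\eta\to\infty$ as $\ell\to\infty$ on $X$;
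\item[(c)] $\liminf\tr\eta\geq(1-2\eps)b$ at every point of
$\pi^{-1}(\Sigma^\circ)$.
\end{itemize}
\end{lem}
\begin{proof}
For small fixed $\delta>0$, the function $\psi_2=-\delta\sqrt\ell$ satisfies
$$
   \eta_2:=\omega_0+\ddb\psi_2
   \geq\tfrac12\omega_0+\tfrac\delta4\,\ell^{-3/2}\,i\pd\ell\wedge\bar\pd\ell.
$$
Pass to a model on which the preimage of $D\cup\pi^{-1}(P)$ has normal crossings.
In its charts, $\ell$ is a non-negative combination of the $y_j$ plus a smooth
function. The field $R=\sum y_j\pd/\pd y_j$ has bounded length by the Schwarz
lemma, and $R\ell=\ell+O(1)$. Hence $|\nabla\ell|\geq C^{-1}\ell$ and
$\tr\eta_2\geq C^{-1}\sqrt\ell$ for large $\ell$. Choose $\ell_0$ such that
$\eps\tr\eta_2\geq n$ where $\ell>\ell_0$, and let
$K=\Sigma\cap\{\ell\leq\ell_0\}$. This is a compact subset of $\Sigma^\circ$.

Next we construct a smooth function $\psi_1$ on $\PP$ such that
$\eta_1=\omega_0+\ddb\psi_1$ is semipositive and
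\begin{equation}\label{eq:eta1}
   \eta_1|_{\Sigma^\circ}\geq(1-\eps)\omega_\Sigma\qquad\text{on }K.
\end{equation}
We use a standard extension argument (cf.~\cite[\S3]{DP}). On $\Sigma^\circ$, let
$\gamma_1$ be a regularized maximum of $(1-\eps)\gamma+\eps\psi_2$ and a constant,
so negative that $\gamma_1$ equals the first function near $K$. Then $\gamma_1$
is strictly $\omega_0$-plurisubharmonic, and it is constant near $P$ because
$\gamma$ is bounded above. Extend it to a smooth function on $\PP$ which is
constant near $P$. Let $\varrho=\sum|\sigma_a|^2$, where the $\sigma_a$ are forms
of the same degree which generate the ideal sheaf of $\Sigma$. At the points of
$\Sigma$ the form $\ddb\varrho$ is semipositive, and along $\Sigma^\circ$ its
kernel is the tangent space of $\Sigma^\circ$. So for large $C'$ the function
$\gamma_1+C'\varrho$ is strictly $\omega_0$-plurisubharmonic on a neighborhood of
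$\Sigma$. The function $\delta'\log\varrho+C''$ is $\omega_0$-plurisubharmonic for
small $\delta'>0$, and for large $C''$ it exceeds $\gamma_1+C'\varrho+1$ near the
boundary of this neighborhood. Gluing the two by a regularized maximum gives
$\psi_1$.

Put $\psi=(1-\eps)\psi_1+\eps\psi_2$. Then (a) and (b) hold, and so does (c) at
the points where $\ell>\ell_0$. Let $p\in\pi^{-1}(K)$. By (iii), in a chart
centered at $p$ there is a $b$-dimensional space $\Pi$ of $w$-directions which
$\pi$ maps isomorphically onto the tangent space of $\Sigma^\circ$. By Lemmas
\ref{lem:limit} and~\ref{lem:gamma}, $\omega|_\Pi$ tends to $\omega_\Sigma$ at $p$.
By \eqref{eq:eta1}, $\eta|_\Pi$ tends to a form which is at least
$(1-\eps)^2\omega_\Sigma+\frac\eps2\omega_0$. Hence
$\eta|_\Pi\geq(1-2\eps)\omega|_\Pi$ near $p$. Since $\eta\geq0$, this proves (c).
\end{proof}

Fix $\eps$ and put $v=u+\psi$. This function is smooth on
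$X\setminus\pi^{-1}(P)$, where $\ddb v=\eta-\omega$. Thus
\begin{equation}\label{eq:laplace-v}
   \Delta v=2(\tr\eta-n).
\end{equation}
Our test functions will be $e^{\alpha v}$, with $\alpha$ increasing to $\alpha_0$.

\subsection{Volume Estimates}
Let $I(\alpha)=\int e^{2\alpha v}$.

\begin{lem}\label{lem:converge}
If $0<\alpha<\alpha_0$, then $I(\alpha)<\infty$. The integral of $e^{2\alpha v}$
over the complement of any neighborhood of $\pi^{-1}(\Sigma\cup P)$ is bounded
independently of $\alpha\in(0,\alpha_0)$.
\end{lem}
\begin{proof}
In a sector, use the coordinates $\tau_j=\log(y_j/y_{j+1})\geq0$. By \eqref{eq:h},
\eqref{eq:volume} and Lemma~\ref{lem:weight}(a), the integral over the sector is
at most
$$
   C\int\exp\Bigl(\sum_j(2\alpha d_j-c_j)\tau_j-C^{-1}\alpha\sqrt\ell\Bigr)
   \,d\tau\,dx\,dw\,d\bar w.
$$
By \eqref{eq:cS} and the choice of $k$, we have $c_j^2\geq c^2d_j/k$, and also
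$c_j\geq1$. Hence $c_j\geq2\alpha_0d_j$ if $d_j\leq k$, with strict inequality if
$d_j<k$. If $d_j>k$, then by (i) $\sigma_P$ vanishes on $\{s_1=\cdots=s_j=0\}$, so
$\ell\geq y_j-C\geq e^{\tau_j}-C$. This proves the first assertion. The second
follows because $d<k$ outside $\pi^{-1}(\Sigma\cup P)$.
\end{proof}

For the opposite estimate we use the comparison principle
\cite[Corollary 2.3]{BEGZ}. Let $\varphi$ and $\varphi'$ be
$\omega_0$-plurisubharmonic on $\bar X$, and suppose that the non-pluripolar
measure $(\omega_0+\ddb\varphi)^n$ has total mass $\int\omega_0^n$. Then
\begin{equation}\label{eq:comparison}
   \int_{\{\varphi<\varphi'\}}(\omega_0+\ddb\varphi')^n
   \leq\int_{\{\varphi<\varphi'\}}(\omega_0+\ddb\varphi)^n.
\end{equation}
This applies to $\varphi=-u$, since $\int_X\omega^n=(2\pi)^nL^n$. The proof below
is a version of Ko{\l}odziej's comparison of capacity and mass~\cite{Kol}.

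\begin{lem}\label{lem:diverge}
$I(\alpha)\to\infty$ as $\alpha\uparrow\alpha_0$.
\end{lem}
\begin{proof}
Choose forms $\sigma_1,\dots,\sigma_c$ of the same degree and a point
$o\in\Sigma^\circ$ such that their common zero set in $Y$ coincides with $\Sigma$
near $o$. Let $\sigma_0$ be a form of that degree with $\sigma_0(o)\neq0$, and
scale so that $\sum_{a\geq0}|\sigma_a|^2\leq1$. Put
$\zeta=(\sigma_1/\sigma_0,\dots,\sigma_c/\sigma_0)$. Let $\zeta'$ be an extension
to $\PP$, near $o$, of local coordinates of $\Sigma$ centered at $o$. Then
$(\zeta',\zeta)$ is a finite map from a small neighborhood $O$ of $o$ in $Y$ onto
a product of balls in $\CC^b\times\CC^c$. For large $t$, let
$$
   O_t=X\cap\pi^{-1}\bigl(O\cap\{|\zeta|^2<e^{-t}\}\bigr).
$$

We claim that
\begin{equation}\label{eq:u-lower}
   u\geq k\log t-C\qquad\text{on }O_t.
\end{equation}
We may assume that $\pi^{-1}(O)$ is covered by finitely many charts centered on
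$\pi^{-1}(o)$. In a sector of such a chart, let $j$ be the first index with
$d_j\geq k$. By \eqref{eq:h}, $u\geq k\log y_j-C$. By Lemma~\ref{lem:descent}, the
zero set of $\zeta$ in the chart is contained in $\{d\geq k\}$. At each point of
this set some $s_i$ with $i\geq j$ vanishes, so our point has coordinate distance
at least $|s_j|$ from it. The {\L}ojasiewicz inequality gives
$|\zeta|\geq C^{-1}|s_j|^C$. Thus $y_j\geq C^{-1}t$ on $O_t$, which proves
\eqref{eq:u-lower}.

Now let
$$
   \varphi_t=\psi+\frac1t\log\Bigl(e^{-t}|\sigma_0|^2+\sum_{a\geq1}|\sigma_a|^2\Bigr)
             -k\log t+C_1.
$$
For large $t$ this function is $\omega_0$-plurisubharmonic by
Lemma~\ref{lem:weight}(a), and over $O$
$$
   \omega_0+\ddb\varphi_t\geq\frac\eps4\,\omega_0+\frac1t\,\ddb\log(e^{-t}+|\zeta|^2).
$$
We have $\omega_0\geq C^{-1}\ddb|\zeta'|^2$. By scaling, the mass of
$(\ddb\log(e^{-t}+|\zeta|^2))^c$ on the ball $|\zeta|^2<e^{-t}$ in $\CC^c$ does not
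depend on $t$. Hence
$$
   \int_{O_t}(\omega_0+\ddb\varphi_t)^n\geq C^{-1}t^{-c}.
$$
If the constant $C_1$ is large, then \eqref{eq:u-lower} gives
$$
   O_t\subset\{-u<\varphi_t\}\subset\{v>k\log t-C_1\}.
$$
By \eqref{eq:comparison}, the last set has volume at least $C^{-1}t^{-c}$. The
integral of $e^{2\alpha_0v}=e^{cv/k}$ over it therefore does not tend to zero as
$t\to\infty$. So $I(\alpha_0)=\infty$, and Fatou's lemma completes the proof.
\end{proof}

\subsection{Energy Estimates}
For $0<\alpha<\alpha_0$, let $\mu_\alpha$ be the probability measure with density
$e^{2\alpha v}/I(\alpha)$.

\begin{lem}\label{lem:energy}
The function $e^{\alpha v}$ belongs to $H^1(X)$, and
\begin{equation}\label{eq:energy}
   \int\bigl(\alpha|\nabla v|^2+\tr\eta\bigr)\,d\mu_\alpha\leq n.
\end{equation}
\end{lem}
\begin{proof}
Let $\chi=\chi_\nu$ be the cutoff functions of Lemma~\ref{lem:cutoff} for
$X\setminus\pi^{-1}(P)$, and let $v_+=\max(v,0)\leq u+C$. By \eqref{eq:laplace-v},
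$-\Delta v\leq2n$. Multiplying by $\chi^2v_+$ and integrating by parts, we obtain
$$
   \int\chi^2|\nabla v_+|^2\leq4n\int v_++4\int v_+^2|\nabla\chi|^2.
$$
Hence $\nabla v_+\in L^2$. Next, fix $t>0$ and multiply \eqref{eq:laplace-v} by
$\chi^2\Phi$, where $\Phi=e^{2\alpha\min(v,t)}$. This gives
$$
   \alpha\int_{\{v<t\}}\chi^2\Phi|\nabla v|^2+\int\chi^2\Phi\tr\eta
   =n\int\chi^2\Phi-\int\chi\Phi\,\nabla\chi\cdot\nabla v.
$$
If $E_\chi$ denotes the first integral on the left, the last integral is at most
$$
   \|\nabla\chi\|_2\,\bigl(e^{2\alpha t}E_\chi+e^{4\alpha t}\|\nabla v_+\|_2^2\bigr)^{1/2}
$$
in absolute value. It follows that $E_\chi$ stays bounded as $\nu\to\infty$, and
then that the last integral tends to zero. Letting $\nu\to\infty$ and then
$t\to\infty$, we obtain \eqref{eq:energy} from Fatou's lemma. In particular
$e^{\alpha v}\in H^1(X\setminus\pi^{-1}(P))=H^1(X)$.
\end{proof}

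\begin{cor}\label{cor:sequence}
There are real functions $v_\nu$, smooth on $X\setminus\pi^{-1}(P)$, and numbers
$\alpha_\nu\to\alpha_0$, such that the functions $f_\nu=e^{\alpha_\nu v_\nu}$
belong to $H^1(X)$, have norm $1$ in $L^2$, tend weakly to zero, and satisfy
\begin{equation}\label{eq:eikonal}
   \int\bigl|\,|\nabla v_\nu|^2-2k\,\bigr|\,f_\nu^2\to0.
\end{equation}
\end{cor}
\begin{proof}
Fix $\eps$ and let $\alpha\uparrow\alpha_0$. By Lemmas \ref{lem:converge}
and~\ref{lem:diverge}, every weak limit of the measures $\mu_\alpha$ on $\bar X$
is supported on $\pi^{-1}(\Sigma\cup P)$. By \eqref{eq:energy} and
Lemma~\ref{lem:weight}(b), it gives no mass to $\pi^{-1}(P)$. Thus the
$\mu_\alpha$-measure of any open neighborhood of $\pi^{-1}(\Sigma^\circ)$ tends to
$1$. Lemma~\ref{lem:weight}(c) and \eqref{eq:energy} now give
$$
   \limsup\int|\nabla v|^2\,d\mu_\alpha\leq\frac{n-(1-2\eps)b}{\alpha_0}
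   =2k+\frac{4kb}{c}\,\eps.
$$
On the other hand, let $p\in\pi^{-1}(\Sigma^\circ)$. Then $d(p)=k$, and
$v-\log h$ is smooth near $p$. By Lemma~\ref{lem:limit},
$$
   |\nabla v|^2\geq\frac{(Rv)^2}{|R|^2}\to\frac{k^2}{k/2}=2k
$$
at $p$. So the negative part of $|\nabla v|^2-2k$, which is bounded, has
$\mu_\alpha$-integral tending to zero. Therefore
$$
   \limsup\int\bigl|\,|\nabla v|^2-2k\,\bigr|\,d\mu_\alpha\leq\frac{4kb}{c}\,\eps.
$$
Also, the $\mu_\alpha$-measure of every compact subset of $X$ tends to zero. Now
let $\eps\to0$, take a diagonal sequence, and add constants to the functions $v$
to normalize $f_\nu$.
\end{proof}

\section{Essential Spectrum}
We now complete the proof of Theorem~\ref{thm:main} by showing that
$[\Lambda,\infty)$ is contained in the spectrum. We have no $L^2$ bound for
$\Delta f_\nu$, so we use Weyl's criterion at the level of quadratic forms
(compare~\cite{CL}). Write
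$$
   \mathcal E(f,\phi)=\int\nabla f\cdot\nabla\phi,
$$
extended complex bilinearly.

\begin{lem}\label{lem:bottom}
As $\nu\to\infty$, $\mathcal E(f_\nu,\phi)-\Lambda\int f_\nu\phi\to0$ uniformly for
$\phi$ in bounded subsets of $H^1(X)$.
\end{lem}
\begin{proof}
Let $m_\nu$ be the spectral measure of $f_\nu$ for $-\Delta$. It is a probability
measure on $[0,\infty)$, and by \eqref{eq:eikonal} its mean tends to
$2k\alpha_0^2=\Lambda$. For $\delta>0$, the spectral projection of
$[0,\Lambda-\delta]$ has finite rank by Theorem~\ref{thm:lower} and \eqref{eq:cS}.
Since $f_\nu$ tends weakly to zero, $m_\nu([0,\Lambda-\delta])\to0$. It follows
that $\int|t-\Lambda|\,dm_\nu\to0$, and hence that
$\int(t-\Lambda)^2(1+t)^{-1}dm_\nu\to0$. The last integral is the squared norm of
our functional on $H^1(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi\in\RR$, and put
$$
   \lambda=2k(\alpha_0^2+\xi^2),\qquad g_\nu=e^{i\xi v_\nu}f_\nu.
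$$
Then $g_\nu\in H^1(X)$ and $\|g_\nu\|_2=1$. We claim that
\begin{equation}\label{eq:weyl}
   \mathcal E(g_\nu,\phi)-\lambda\int g_\nu\phi\to0
\end{equation}
uniformly for real $\phi$ in the unit ball of $H^1(X)$.

Fix $K>1$, and write $\phi=\phi'+\phi''$, where
$\phi'=\max(-Kf_\nu,\min(\phi,Kf_\nu))$. The function $\phi''$ and its gradient
vanish almost everywhere outside the set $E=\{|\phi|>Kf_\nu\}$, and
$\int_Ef_\nu^2\leq K^{-2}$. By \eqref{eq:eikonal}, the $L^2(E)$ norms of
$\nabla f_\nu$ and $\nabla g_\nu$ are at most $C/K+o(1)$. Hence the $H^1$ norm of
$\phi''$ is at most $C+o(1)$, with $C$ independent of $K$, and
\begin{equation}\label{eq:tail}
   \Bigl|\mathcal E(g_\nu,\phi'')-\lambda\int g_\nu\phi''\Bigr|\leq C/K+o(1).
\end{equation}

Since $|\phi'|\leq Kf_\nu$, the functions $e^{i\xi v_\nu}\phi'$ are bounded in
$H^1(X)$ for fixed $K$. We have
$$
   \mathcal E(f_\nu,e^{i\xi v_\nu}\phi')
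   =\alpha_\nu\int g_\nu\,\nabla v_\nu\cdot\nabla\phi'
    +i\xi\alpha_\nu\int|\nabla v_\nu|^2g_\nu\phi'.
$$
By Lemma~\ref{lem:bottom}, the left side is $2k\alpha_0^2\int g_\nu\phi'+o(1)$. By
\eqref{eq:eikonal}, the last integral is $2k\int g_\nu\phi'+o(1)$. Hence
$$
   \int g_\nu\,\nabla v_\nu\cdot\nabla\phi'=2k(\alpha_0-i\xi)\int g_\nu\phi'+o(1).
$$
Since $\nabla g_\nu=(\alpha_\nu+i\xi)g_\nu\nabla v_\nu$, we conclude that
$$
   \mathcal E(g_\nu,\phi')=\lambda\int g_\nu\phi'+o(1).
$$
Adding \eqref{eq:tail}, and letting $\nu\to\infty$ and then $K\to\infty$, we obtain
\eqref{eq:weyl}.

If $\lambda$ were not in the spectrum, then $(t-\lambda)^2/(1+t)$ would be bounded
below on the spectrum by a positive constant, which contradicts \eqref{eq:weyl}.
As $\xi$ varies, $\lambda$ runs through $[\Lambda,\infty)$. No point of this
half-line is isolated in the spectrum, so it is contained in $\ess$. The opposite
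inclusion was obtained from \eqref{eq:cS}.
\end{proof}

\begin{rem}\label{rem:group}
Suppose that a finite group acts on $(\bar X,D)$ and on the polarized variation
$\mathcal V$. Then Theorems \ref{thm:main} and~\ref{thm:lower} also hold for the
restriction of $\Delta$ to invariant functions. The lower bound is inherited. For
the rest, choose $h_0$ and $\ell$ invariant, and replace $\psi_1$ by its average in
the proof of Lemma~\ref{lem:weight}. This preserves \eqref{eq:eta1}, because $K$
and $\omega_\Sigma$ are invariant. The functions $g_\nu$ are then invariant.

An integral variation has unipotent local monodromy on a finite Galois \'etale
cover, and this cover has an equivariant normal crossing compactification. Our
results therefore apply to integral variations with arbitrary local monodromy,
and to moduli spaces without level structure, with the $Y_k$ computed on such a
cover.
\end{rem}

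\end{document}
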